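\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mthm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Fix}{\mathrm{Fix}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{The Hopf property for lacunary hyperbolic groups,\\ without shortening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Coulon and Guirardel that lacunary
hyperbolic groups are Hopfian. We do not assume the Hopf property of hyperbolic
groups, on which the original proof rests. We derive it, with torsion allowed,
from general results about actions on trees, using neither the shortening
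argument nor equational Noetherianity.
\end{abstract}

\tableofcontents

\section{Introduction}

Lacunary hyperbolic groups, introduced by Ol'shanski\u\i, Osin and Sapir
\cite{OOS}, are the finitely generated groups having an $\R$-tree among their
asymptotic cones. They include all hyperbolic groups, as well as many infinitely
presented groups. A group is \emph{Hopfian} when all its surjective
endomorphisms are injective. Answering a question of Wilton, Coulon and
Guirardel \cite{CG} obtained the following result.

\begin{mthm}[see Theorem~\ref{res:main}]
Lacunary hyperbolic groups are Hopfian.
\end{mthm}

Their proof is a brief reduction to the case of hyperbolic groups, and this case
carries almost all of the difficulty. It is due to Sela \cite{Sela} for
torsion-free groups, and to Weidmann and Reinfeldt \cite{WR} in the generality
needed here. The argument of \cite{WR} has two stages. The first describes the
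splittings of limit groups, by means of accessibility, Rips theory and JSJ
decompositions. The second shortens morphisms by modular automorphisms, forms
shortening quotients, and proves a chain condition for limit groups, which leads
to equational Noetherianity. The proof through growth rates \cite{FS} depends on
the same results, as explained in \cite{Loeh}.

\medskip
In this note we remove the second stage. Besides the description of lacunary
hyperbolic groups as direct limits and standard hyperbolic geometry, we quote
three general results, which correspond to the first stage: Linnell's
accessibility, Guirardel's splitting theorem for actions on $\R$-trees, and the
JSJ theorem of Guirardel and Levitt (Theorems~\ref{res:linnell}, \ref{res:rips}
and~\ref{res:jsj}). So the proof is not elementary. However, none of these
results concerns endomorphisms or equations.

\medskip
The main observation is the following. Let $\phi$ be a surjective endomorphism
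of a hyperbolic group $\Gamma$. It induces an automorphism of
$L=\Gamma/\bigcup_n\ker\phi^n$. Because JSJ decompositions are essentially
unique, the images under the powers of $\phi$ of an element representing an edge
group of $L$ lie in finitely many conjugacy classes of maximal virtually cyclic
subgroups of $\Gamma$. We cone these subgroups off once and for all. The edge
groups are then elliptic in every tree obtained by a limiting process, even if
they are infinitely generated. It follows that each rigid vertex group is
virtually abelian or embeds in $\Gamma$, and no morphism needs to be shortened.

\paragraph{Earlier work.}
The reduction in Section~\ref{sec:lacunary} is that of \cite{CG}. The idea of
studying $L$, its automorphism and its JSJ decomposition is Sela's \cite{Sela}.
Proposition~\ref{res:rigid} is a relative form of the Bestvina--Paulin argument
\cite{Paulin}; see \cite{RS,BS} for its use with rigid groups. Our study of arc
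stabilizers follows \cite{Paulin,RS,WR,GH}. Lemma~\ref{res:amalgam} is the
classical big powers lemma \cite{Baumslag,Ol}, and gluing arguments like
Lemma~\ref{res:lift} are standard for limit groups. Our contribution is the use
of the coned-off graph to pass directly from the JSJ decomposition to the Hopf
property.

\section{Lacunary hyperbolic groups}\label{sec:lacunary}

Hyperbolicity constants are always taken to be at least $1$.

\begin{theo}[{Ol'shanski\u\i--Osin--Sapir \cite[Theorem~3.3]{OOS}}]
\label{res:oos}
A lacunary hyperbolic group $G$ is the direct limit of a sequence of successive
quotients $F\to G_1\to G_2\to\cdots$ of a free group $F$ with finite basis $S$,
with the following property. For the word metrics given by $S$, the group $G_k$
is $\delta_k$-hyperbolic, the map $G_k\to G_{k+1}$ is injective on the ball of
radius $r_k$, and $r_k/\delta_k\to\infty$.
\end{theo}

\begin{lemm}\label{res:reduction}
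If all the groups $G_k$ are Hopfian, so is $G$.
\end{lemm}

\begin{proof}
Let $\phi$ be a surjective endomorphism of $G$, induced by an endomorphism
$\psi$ of $F$. Let $w\in F$ represent an element of $\ker\phi$. For $s\in S$,
choose $w_s\in F$ such that $\psi(w_s)=s$ in $G$. The group $G_k$ has a
presentation $\langle S\mid R_k\rangle$ with relators of length $O(\delta_k)$
\cite[III.$\Gamma$.2]{BH}. The words
\[
  \psi(w),\qquad s^{-1}\psi(w_s)\quad(s\in S),\qquad \psi(u)\quad(u\in R_k)
\]
are trivial in $G$ and have length $O(\delta_k)$, hence at most $r_k$ for large
$k$. Since $r_k\to\infty$, we may choose such a $k$ with $r_j\geq r_k$ for all
$j\geq k$. Then $G_k\to G$ is injective on the ball of radius $r_k$, so these
words are trivial in $G_k$. Thus $\psi$ induces a surjective endomorphism of
$G_k$ that kills $w$. Therefore $w$ is trivial in $G_k$, and in $G$.
\end{proof}

\section{Subgroups of an ultrapower}

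Let $\Gamma$ be a hyperbolic group and $\omega$ a non-principal ultrafilter on
$\mathbb N$. The words \emph{almost surely} refer to $\omega$. The ultrapower
$\Gamma^\omega$ is the group of sequences $g=(g_n)$ in $\Gamma$, up to almost
sure equality. It contains $\Gamma$ as the subgroup of constant sequences.

\subsection{Virtually abelian subgroups}

We recall some classical facts \cite{BH,Ol}. An element $u\in\Gamma$ of infinite
order lies in a unique maximal virtually cyclic subgroup $E(u)$. If
$hu^mh^{-1}\in E(u)$ for some $m\neq0$, then $h\in E(u)$. If $E(u)\neq E(v)$,
then $u$ and $v$ have no common fixed point in $\partial\Gamma$. There is an
integer $K$ such that finite subgroups of $\Gamma$ have order at most $K$, and
each $E(u)$ has a cyclic subgroup of index at most $K$.

Finite subgroups of $\Gamma^\omega$ therefore have order at most $K$. If
$g\in\Gamma^\omega$ has infinite order, then so does $g_n$ almost surely, and we
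put
\[
  M(g)=\{h\in\Gamma^\omega \mid h_n\in E(g_n)\text{ almost surely}\}.
\]
This group has a torsion-free abelian subgroup of index at most $K$. Moreover
$M(h)=M(g)$ for each $h\in M(g)$ of infinite order.

\begin{lemm}\label{res:csa}
The group $M(g)$ contains every virtually abelian subgroup of $\Gamma^\omega$
containing $g$. It also contains the normalizer of each of its own infinite
subgroups.
\end{lemm}

\begin{proof}
If $\langle g,h\rangle$ is virtually abelian, then $hg^mh^{-1}$ commutes with
$g^m$ for some $m\neq0$. Almost surely $h_ng_n^mh_n^{-1}\in E(g_n)$, whence
$h\in M(g)$. If $h$ normalizes an infinite subgroup of $M(g)$, pick $b$ of
infinite order in this subgroup. Almost surely $h_nb_nh_n^{-1}\in E(b_n)$,
whence $h\in M(b)=M(g)$.
\end{proof}

Two consequences will be useful. First, a subgroup of $\Gamma^\omega$ whose
finitely generated subgroups are virtually abelian is virtually abelian: it
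either lies in some $M(g)$, or is locally finite and hence finite. Second, a
subgroup having a virtually abelian normal subgroup with cyclic quotient is
virtually abelian: it either lies in some $M(g)$, or is virtually cyclic.

\begin{lemm}\label{res:amalgam}
Let $E_i=E(u_i)$, for $1\leq i\leq r$, be pairwise non-conjugate. The subgroup
$\hat\Gamma=\langle\Gamma,E_1^\omega,\dots,E_r^\omega\rangle$ of $\Gamma^\omega$
is obtained from $\Gamma$ by amalgamating each $E_i^\omega$ along $E_i$.
\end{lemm}

\begin{proof}
An element of the abstract amalgam that is not in $\Gamma$ has a reduced form
$g_0e_1g_1\cdots e_mg_m$ with $m\geq1$. Here $g_t\in\Gamma$,
$e_t\in E_{i_t}^\omega\setminus E_{i_t}$, and $g_t\notin E_{i_t}$ whenever
$0<t<m$ and $i_t=i_{t+1}$. Absorbing an element of $E_{i_t}$ into $g_t$, we may
assume that $e_t=(u_{i_t}^{k_{t,n}})$ with $\lim_\omega|k_{t,n}|=\infty$. The
image of our element in $\Gamma^\omega$ is then
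\[
  \bigl(w_1^{k_{1,n}}\cdots w_m^{k_{m,n}}\bigr)\,g_0\cdots g_m,
\]
where $w_t$ is the conjugate of $u_{i_t}$ by $g_0\cdots g_{t-1}$. Since the form
is reduced, $E(w_t)\neq E(w_{t+1})$. Consider the broken geodesic through the
partial products $w_1^{k_{1,n}}\cdots w_t^{k_{t,n}}$, $0\leq t\leq m$. The
lengths of its segments tend to infinity, while the Gromov products at its
corners stay bounded. Hence the distance between its endpoints tends to
infinity, and the image is non-trivial.
\end{proof}

\subsection{Lifting morphisms}

\begin{defi}
A subgroup $H$ of $\Gamma^\omega$ \emph{lifts} if there are morphisms
$\rho_n\colon H\to\Gamma$, defined for almost every $n$, such that
$h=(\rho_n(h))$ for each $h\in H$.
\end{defi}

It is enough to check the last equality on a generating set.

\begin{lemm}\label{res:lift}
A subgroup $H$ of $\Gamma^\omega$ lifts in each of the following cases.
\begin{enumerate}
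\item $H$ is conjugate in $\Gamma^\omega$ to a subgroup of $\Gamma$.
\item $H$ is finitely presented.
\item $H$ is the fundamental group of a finite graph of groups whose vertex
groups lift and whose edge groups are finitely generated.
\end{enumerate}
\end{lemm}

\begin{proof}
If $x^{-1}Hx\subset\Gamma$, take $\rho_n(h)=x_n(x^{-1}hx)x_n^{-1}$. In
case~(ii), send each generator $s$ to $s_n$. In case~(iii), use the given
morphisms on the vertex groups and send each stable letter $t$ to $t_n$. In both
cases only finitely many relations have to be checked, and each holds almost
surely.
\end{proof}

\subsection{Actions on trees}

Let $A_1,\dots,A_q$ be subgroups of a group $H$. We say that $H$ is
\emph{finitely generated relative to} the $A_j$ if it is generated by them and a
finite set. An action on a tree, or a splitting, is \emph{relative} if each
$A_j$ fixes a point. We call $H$ \emph{rigid relative to} the $A_j$ if it fixes
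a point in every relative action on a simplicial tree with virtually abelian
edge stabilizers.

Arcs in an $\R$-tree are non-degenerate, and stabilizers are pointwise. An arc
is \emph{unstable} if some subarc has a strictly larger stabilizer. We need the
following special case of Guirardel's theorem.

\begin{theo}[{Guirardel \cite[Theorem~5.1 and Corollary~5.2]{Gui}}]
\label{res:rips}
Let $H$ be finitely generated relative to $A_1,\dots,A_q$. Consider a minimal
relative action of $H$ on an $\R$-tree that is neither a point nor a line.
Assume that the stabilizers of unstable arcs are finite of bounded order. Then
$H$ has a non-trivial relative splitting over a group that contains an arc
stabilizer as a normal subgroup with cyclic quotient.
\end{theo}

The bound on the orders gives the ascending chain condition required in
\cite{Gui}. The other hypotheses made there on stabilizers of unstable arcs hold
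for all finite groups.

\begin{prop}\label{res:rigid}
Let $E_1,\dots,E_r$ be as in Lemma~\ref{res:amalgam}. Let
$H\subset\Gamma^\omega$ be finitely generated and rigid relative to infinite
subgroups $A_1,\dots,A_q$, each conjugate in $\Gamma^\omega$ into some
$E_i^\omega$. Then $H$ is virtually abelian, or conjugate in $\Gamma^\omega$ to
a subgroup of $\Gamma$.
\end{prop}

\begin{proof}
Assume that $H$ is not virtually abelian. Let $X$ be a Cayley graph of $\Gamma$
with one extra vertex for each coset $gE_i$, joined to all elements of that
coset. The $E_i$ form an almost malnormal family of quasiconvex subgroups, so
$\Gamma$ is hyperbolic relative to them \cite[Theorem~7.11]{Bow}. Hence $X$ is
$\delta$-hyperbolic for some $\delta$, and the action of $\Gamma$ on $X$ is
acylindrical \cite[Proposition~5.2]{Osin}. This means that for each $\kappa$
there is $N(\kappa)$ such that, given two sufficiently distant points, at most
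$N(\kappa)$ elements move both by at most $\kappa$.

Let $\Sigma$ be a finite set that generates $H$ together with the $A_j$. For
each $j$ there are cone vertices $v_{j,n}$ such that every $a\in A_j$ satisfies
$a_nv_{j,n}=v_{j,n}$ almost surely. Put
\[
  \lambda_n=\min_{x\in\Gamma}
  \Bigl(\sum_{s\in\Sigma}d(x,s_nx)+\sum_{j=1}^q d(x,v_{j,n})\Bigr),
\]
where $d$ is the metric of $X$. After conjugating $H$ in $\Gamma^\omega$, we may
assume that the minimum is attained at $x=1$.

\medskip\noindent\textbf{The bounded case.}
Suppose that $\lim_\omega\lambda_n<\infty$. Then almost surely each $s_n$, and
some element of each coset $v_{j,n}$, is a product of boundedly many generators
of $\Gamma$ and elements of the $E_i$. Thus $\Sigma\subset\hat\Gamma$, and each
$A_j$ lies in some $yE_i^\omega y^{-1}$ with $y\in\hat\Gamma$. So $H$ is a
subgroup of $\hat\Gamma$. Its action on the Bass--Serre tree given by
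Lemma~\ref{res:amalgam} is relative, with virtually cyclic edge stabilizers. By
rigidity $H$ fixes a vertex. As it is not virtually abelian, it is conjugate
into $\Gamma$.

\medskip\noindent\textbf{The unbounded case.}
Suppose that $\lim_\omega\lambda_n=\infty$. We derive a contradiction. The
ultralimit of the pointed spaces $(X,d/\lambda_n,1)$ is an $\R$-tree $T$. Almost
surely, an element of $\Sigma$ or of some $A_j$ moves $1$ by at most
$2\lambda_n$. So $H$ acts on $T$, and $A_j$ fixes the point $v_j=(v_{j,n})$.

We use the following consequence of the thinness of quadrilaterals. Suppose an
isometry of $X$ moves the endpoints of a long geodesic by less than a hundredth
of its length. Then, outside the first and last tenths, it agrees with a
translation along this geodesic up to an error $O(\delta)$. Here and below, the
implicit constants are universal. Given an arc $[x,y]$ of $T$, we write
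$p_n,p'_n$ for the points cutting a geodesic $[x_n,y_n]$ into thirds.

\smallskip
(a) \emph{A subgroup $B\subset H$ that fixes an arc, or acts on a line by
translations, is virtually abelian.}
Given finitely many elements of $B$, choose an arc whose endpoints they move by
less than a hundredth of its length. Since translations commute, their
commutators almost surely move $p_n$ and $p'_n$ by at most some
$\kappa=O(\delta)$. Hence $B$ has at most $N(\kappa)$ distinct commutators, and
its conjugacy classes are finite. So each finitely generated subgroup of $B$ has
a center of finite index. We conclude by the first consequence of
Lemma~\ref{res:csa}.

\smallskip
(b) \emph{Tripod stabilizers are finite, and an infinite subgroup of $A_j$ fixes
no point other than $v_j$.}
Suppose that $B$ fixes an arc $[x,y]$, and that each element of $B$ almost
surely moves $x_n$ by $O(\delta)$. Then it also moves $p_n$ and $p'_n$ by
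$O(\delta)$, so $B$ is finite by acylindricity. For a subgroup of $A_j$, apply
this with $x_n=v_{j,n}$. For a tripod, take for $x_n$ a center of an
approximating geodesic triangle. This point moves by $O(\delta)$, because the
three vertices move by $o(\lambda_n)$ and lie at distance comparable to
$\lambda_n$ from it.

\smallskip
(c) \emph{An arc $I$ with infinite stabilizer is stable.}
Let $J$ be a subarc of $I$. By (a), $\Stab(J)$ has an abelian normal subgroup
$B$ of finite index. The group $B_0=B\cap\Stab(I)$ is infinite, so by (b) its
fixed set $Y$ is an interval containing $I$. Any isometry that preserves $Y$ and
fixes $J$ is the identity on $Y$. This applies to $B$, which commutes with
$B_0$, and gives $\Fix(B)=Y$. It then applies to $\Stab(J)$, which normalizes
$B$. Hence $\Stab(J)=\Stab(I)$.

\smallskip
If $H$ fixed a point $(x_n)$ of $T$, which we may represent with $x_n\in\Gamma$,
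then this point would equal every $v_j$ by (b). The sum defining $\lambda_n$
would be $o(\lambda_n)$ at $x_n$, which is absurd. So, by Serre's lemma, $H$
contains a hyperbolic element and has a minimal invariant subtree $T_0$. An
element $a\in A_j$ of infinite order fixes only $v_j$. Thus $v_j$ is the
midpoint of $[x,ax]$ for every $x$, and lies in $T_0$. By (a), $T_0$ is not a
line. By (c), stabilizers of unstable arcs have order at most $K$.

Theorem~\ref{res:rips} now provides a non-trivial relative splitting of $H$. Its
edge group is virtually abelian, by (a) and the second consequence of
Lemma~\ref{res:csa}. This contradicts rigidity.
\end{proof}

\section{The Hopf property}

We first state the two remaining tools.

\begin{theo}[Linnell \cite{Linnell}]\label{res:linnell}
A finitely generated group whose finite subgroups have bounded order is the
fundamental group of a finite graph of groups with finite edge groups, whose
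vertex groups are finitely generated and have at most one end.
\end{theo}

A group is \emph{$K$-CSA} if its finite subgroups have order at most $K$, and
each element of infinite order lies in a unique maximal virtually abelian
subgroup, which is self-normalizing and has a torsion-free abelian subgroup of
index at most $K$. By Lemma~\ref{res:csa}, every subgroup of $\Gamma^\omega$ is
$K$-CSA.

Consider the minimal actions of a finitely generated group $P$ on simplicial
trees with virtually abelian edge stabilizers. A subgroup is \emph{universally
elliptic} if it fixes a point in all these trees. A \emph{JSJ tree} is such a
tree whose edge stabilizers are universally elliptic, and which maps
equivariantly to every other one with this property.

\begin{theo}[{Guirardel--Levitt \cite[Theorem~9.14]{GL}}]\label{res:jsj}
A finitely generated one-ended $K$-CSA group has a JSJ tree. Each of its vertex
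stabilizers is universally elliptic, or is virtually abelian, or maps with
finite kernel onto the fundamental group of a compact hyperbolic $2$-orbifold.
\end{theo}

\begin{theo}\label{res:main}
Lacunary hyperbolic groups are Hopfian.
\end{theo}

\begin{proof}
By Lemma~\ref{res:reduction}, it suffices to treat a surjective endomorphism
$\phi$ of a hyperbolic group $\Gamma$. Let $L$ be the image of the morphism
\[
  \pi\colon\Gamma\to\Gamma^\omega,\qquad g\mapsto(\phi^n(g)).
\]
The kernel of $\pi$ is $\bigcup_n\ker\phi^n$, so $\phi$ induces an automorphism
$\Phi$ of $L$. We are going to prove that $L$ lifts.

Apply Theorem~\ref{res:linnell} to $L$, and call \emph{factors} the conjugates
of the infinite vertex groups. They are exactly the maximal finitely generated
one-ended subgroups of $L$, so $\Phi$ permutes them. By Lemma~\ref{res:lift}, it
is enough to show that each factor lifts.

\medskip\noindent\textbf{The edge groups.}
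Since factors are one-ended, the edge stabilizers of their JSJ trees are
infinite. Let $C$ be the set of elements of infinite order that fix an edge in
some JSJ tree of some factor. This set is invariant under $\Phi$.

The groups $M(c)$, for $c\in C$, form finitely many $L$-conjugacy classes.
Indeed, let $T$ and $T'$ be JSJ trees of the same factor. An equivariant map
$T\to T'$ is onto by minimality, so every edge stabilizer of $T'$ contains an
edge stabilizer of $T$. These two lie in the same group $M(c)$. It remains to
note that $T$ has finitely many orbits of edges, and that there are finitely
many conjugacy classes of factors.

Fix $c=\pi(g)\in C$, and write $c_n=\phi^n(g)$. Each $c_n$ has infinite order,
since $\pi(c_n)=\Phi^n(c)$. By the previous paragraph, there are integers
$p>q\geq0$ and $a\in\Gamma$ such that
$M(\Phi^p(c))=\pi(a)M(\Phi^q(c))\pi(a)^{-1}$. For $m=K!$ we get
\[
  [\,c_p^m,\ a\,c_q^m\,a^{-1}]\in\ker\pi.
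\]
This commutator is killed by $\phi^n$ for \emph{all} large $n$. For these $n$,
the groups $E(c_{n+p})$ and $E(c_{n+q})$ are conjugate in $\Gamma$. So the
conjugacy class of $E(c_n)$ is eventually periodic, hence almost surely
constant.

We conclude that there are finitely many pairwise non-conjugate subgroups
$E_i=E(u_i)$ of $\Gamma$ such that every $M(c)$, $c\in C$, is conjugate in
$\Gamma^\omega$ to some $E_i^\omega$.

\medskip\noindent\textbf{The vertex groups.}
Let $P$ be a factor and $T$ the tree given by Theorem~\ref{res:jsj}. Let $H$ be
a vertex stabilizer that is not virtually abelian. We claim that $H$ lifts and
embeds in a hyperbolic group. In the orbifold case $H$ is itself hyperbolic,
hence finitely presented, and the claim follows.

Otherwise $H$ is universally elliptic. Since $P$ is finitely generated, $H$ is
finitely generated relative to its incident edge groups
\cite[Lemma~1.11]{Gui}. It is also rigid relative to them: a relative action of
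$H$ without fixed point could be inserted at the vertex, refining $T$ to a tree
in which $H$ is not elliptic. Each incident edge group lies in some $M(c)$ with
$c\in C$. By Proposition~\ref{res:rigid}, $H$ is conjugate into $\Gamma$, which
proves the claim.

\medskip\noindent\textbf{Conclusion.}
Collapse every edge of $T$ whose two endpoints have virtually abelian
stabilizers. As edge stabilizers are infinite, all vertex stabilizers of a
collapsed subtree lie in a single group $M(c)$. The stabilizer of this subtree
normalizes $M(c)$, hence is virtually abelian by Lemma~\ref{res:csa}.

By the claim, each remaining edge group is a virtually abelian subgroup of a
hyperbolic group. It is therefore virtually cyclic, and in particular finitely
generated. Consequently all vertex groups of the collapsed splitting are
finitely generated. The virtually abelian ones are then finitely presented, so
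they lift, and the others lift by the claim. By Lemma~\ref{res:lift}, $P$ lifts,
and so does $L$.

Let $\rho_n\colon L\to\Gamma$ be the resulting morphisms. Almost surely
$\rho_n\circ\pi$ and $\phi^n$ agree on a finite generating set of $\Gamma$. Fix
$n$ such that $\rho_n\circ\pi=\phi^n$. Given $g\in\ker\phi$, write
$g=\phi^n(h)$. Then $\phi^{n+1}(h)=1$, so $\pi(h)=1$, and
$g=\rho_n(\pi(h))=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baumslag} G.~Baumslag, \emph{On generalised free products},
Math. Z. 78 (1962), 423--438.

\bibitem{BS} I.~Belegradek and A.~Szczepa\'nski, \emph{Endomorphisms of
relatively hyperbolic groups}, Internat. J. Algebra Comput. 18 (2008), 97--110.

\bibitem{Bow} B.~H. Bowditch, \emph{Relatively hyperbolic groups},
Internat. J. Algebra Comput. 22 (2012), 1250016.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive
curvature}, Springer, 1999.

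\bibitem{CG} R.~Coulon and V.~Guirardel, \emph{Automorphisms and endomorphisms
of lacunary hyperbolic groups}, Groups Geom. Dyn. 13 (2019), 131--148.

\bibitem{FS} K.~Fujiwara and Z.~Sela, \emph{The rates of growth in a hyperbolic
group}, Invent. Math. 233 (2023), 1427--1470.

\bibitem{GH} D.~Groves and M.~Hull, \emph{Homomorphisms to acylindrically
hyperbolic groups I: Equationally noetherian groups and families},
Trans. Amer. Math. Soc. 372 (2019), 7141--7190.

\bibitem{Gui} V.~Guirardel, \emph{Actions of finitely generated groups on
$\R$-trees}, Ann. Inst. Fourier 58 (2008), 159--211.

\bibitem{GL} V.~Guirardel and G.~Levitt, \emph{JSJ decompositions of groups},
Ast\'erisque 395 (2017).

\bibitem{Linnell} P.~A. Linnell, \emph{On accessibility of groups},
J. Pure Appl. Algebra 30 (1983), 39--46.

\bibitem{Loeh} C.~L\"oh, \emph{Exponential growth rates in hyperbolic groups
(after Koji Fujiwara and Zlil Sela)}, arXiv:2304.04424.

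\bibitem{Ol} A.~Yu. Ol'shanski\u\i, \emph{On residualing homomorphisms and
$G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. 3 (1993),
365--409.

\bibitem{OOS} A.~Yu. Ol'shanski\u\i, D.~V. Osin and M.~V. Sapir, \emph{Lacunary
hyperbolic groups}, Geom. Topol. 13 (2009), 2051--2140.

\bibitem{Osin} D.~Osin, \emph{Acylindrically hyperbolic groups},
Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem{Paulin} F.~Paulin, \emph{Outer automorphisms of hyperbolic groups and
small actions on $\R$-trees}, in Arboreal group theory, MSRI Publ. 19, Springer,
1991, 331--343.

\bibitem{RS} E.~Rips and Z.~Sela, \emph{Structure and rigidity in hyperbolic
groups I}, Geom. Funct. Anal. 4 (1994), 337--371.

\bibitem{Sela} Z.~Sela, \emph{Endomorphisms of hyperbolic groups I: The Hopf
property}, Topology 38 (1999), 301--321.

\bibitem{WR} R.~Weidmann and C.~Reinfeldt, \emph{Makanin--Razborov diagrams for
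hyperbolic groups}, Ann. Math. Blaise Pascal 26 (2019), 119--208.

\end{thebibliography}

\end{document}
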